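\documentclass[11pt]{article}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Random attractors of Young differential equations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duc and Hong gave an explicit criterion for a semilinear Young differential
equation to have a random pullback attractor. They also showed that the
attractor is a single point if the diffusion coefficient is affine, or is
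bounded with small derivatives. We derive all three statements, with the same
criterion, from one elementary inequality in a norm adapted to the linear part.
The argument is pathwise up to an application of Birkhoff's theorem. In the
bounded case it needs only the $p$-th moment of the $p$-variation of the noise,
and only the first derivative of the diffusion coefficient has to be small.
\end{abstract}

\section{Introduction}

We are concerned with the long-time behavior of the equation
\begin{equation}\label{eq}
dy_t=[Ay_t+f(y_t)]\,dt+g(y_t)\,dx_t,\qquad y_t\in\R^d,
\end{equation}
where $A$ is a stable matrix, $f$ and $g$ are Lipschitz, and $x$ is a continuous
path of finite $p$-variation with $1<p<2$. When $x$ is a sample path of a process
with stationary increments, such as a fractional Brownian motion with Hurst index
$H>\frac12$, the equation generates a random dynamical system. Suppose that the
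drift alone has an exponentially stable equilibrium. One then asks whether the
perturbed system has a random attractor, and whether this attractor is a point.

For fractional noise, stationary measures were studied in \cite{HO}, and
attractors and exponential stability in \cite{GMS,DGNS,DHC18}. The result we
reprove is the main theorem of Duc and Hong \cite[Theorem 2.3]{DH}. Their proof
combines the variation of constants formula for Young integrals with global
$p$-variation bounds for solutions and a discrete Gronwall lemma. It produces an
absorbing radius in the form of a random series, which then has to be shown to be
tempered. For bounded $g$, a second absorbing radius with finite moments is
constructed, and the proof ends with a dominated convergence argument. Later
work on rough equations with dissipative drift \cite{Duc22,DHC24,DJ} uses
Lyapunov functions after a Doss--Sussmann transformation, for $g\in C^3_b$.

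None of these constructions is needed here. We subtract the noise integral from
the solution and estimate the remaining $C^1$ path in a norm for which $e^{tA}$
is a contraction. The resulting inequality, Lemma \ref{step}, is used in two ways.
First, after the last visit of a solution to a fixed ball, the term $g(0)$ is
negligible and the inequality can simply be iterated. The absorbing radius is
then a supremum of exponentials, and its temperedness is immediate. Second, for
bounded $g$ we compare every solution with the one that starts at the
equilibrium. We cut time into pieces on which this one solution varies little.
Summing the same inequality bounds the number of pieces in terms of itself, with
a small factor. This count replaces all moment estimates for solutions.

Several ingredients are borrowed. The adapted norm is the classical renorming of
semigroup theory \cite[Chapter 1]{Pazy}. Greedy partitions go back to \cite{CLL}.
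They are used in \cite{DH}, also in a solution-dependent form, together with the
Gronwall and four-point estimates that appear below. Applying a Lipschitz Lyapunov
function after removing the noise on each piece is close to the method of
\cite{DJ}, and the supremum form of the radius is that of Loynes \cite{Loynes}.
The contribution of this note is the last-visit reduction and the counting
argument for \eqref{eq}, and the short proof that they give.

Section 2 states the theorem and proves the deterministic estimates. Section 3
recalls the random setting and deduces the existence of the attractor and its
reduction to a point. We quote only standard facts: the Young--Lo\`eve estimate,
continuity of $p$-variation, well-posedness of \eqref{eq} as a random dynamical
system, Birkhoff's theorem, and the passage from an absorbing set to an attractor.

\section{Preliminaries and main results}

Vectors carry the Euclidean norm and matrices the operator norm. Fix
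$p\in(1,2)$. For a continuous path $h$ on an interval $I=[a,b]$ of length $|I|$,
put
\[
\var{h}_I:=\sup_{a=t_0<\dots<t_n=b}\Big(\sum_i\|h_{t_{i+1}}-h_{t_i}\|^p\Big)^{1/p},
\qquad \|h\|_{p,I}:=\|h_a\|+\var{h}_I .
\]
Note that $\|h\|_{\infty,I}\le\|h\|_{p,I}$. A \emph{control} is a nonnegative
function $\omega(I)$ of compact intervals that is continuous in the endpoints,
superadditive, and zero on points. If $x$ is continuous and of finite
$p$-variation, then $\var{x}_I^p$ is a control \cite[Proposition 5.8]{FV}. The
\emph{greedy partition} of an interval $J$ for $\omega$ starts at the left
endpoint and makes a cut whenever the current piece reaches $\omega=1$. By
superadditivity,
\begin{equation}\label{greedy}
\text{at most $\omega(J)$ pieces precede the last one, and every piece has }
\omega(I)\le1 .
\end{equation}

The Young--Lo\`eve estimate \cite[Theorem 6.8]{FV} states that
\[
\Big\|\int_a^bh_u\,dx_u-h_a(x_b-x_a)\Big\|\le K\var{h}_I\var{x}_I,
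\qquad K:=(1-2^{1-2/p})^{-1}.
\]
Applying it on subintervals and using the superadditivity of $\var{x}^p$, we get
\begin{equation}\label{young}
\var{w}_I\le\big(\|h\|_{\infty,I}+K\var{h}_I\big)\var{x}_I
\qquad\text{for } w=\int_a^{\cdot}h_u\,dx_u .
\end{equation}

\medskip\noindent{\bf Assumptions.} These are the standing assumptions of \cite{DH}.

\smallskip
$(\mathbf H_1)$ The eigenvalues of $A\in\R^{d\times d}$ have negative real parts.
We fix $C_A\ge1$ and $\lambda_A>0$ with $\|e^{tA}\|\le C_Ae^{-\lambda_At}$ for
$t\ge0$.

\smallskip
$(\mathbf H_2)$ The map $f:\R^d\to\R^d$, the $C^1$ map $g:\R^d\to\R^{d\times m}$
and its derivative $Dg$ are globally Lipschitz, with constants $C_f$, $C_g$ and
$C_g'$.

\smallskip
$(\mathbf H_3)$ The path $x$ is a realization of a process with stationary ergodic
increments, in the sense of Subsection \ref{rds}, and
$\Gamma(p):=\big(\E\var{x}^p_{[-1,1]}\big)^{1/p}<\infty$.

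\medskip
We use the constants
\[
L:=\|A\|+C_f,\qquad \lambda:=\lambda_A-C_AC_f,\qquad M:=C_A(1+L)e^{\lambda}.
\]

\begin{theorem}\label{main}
Assume $(\mathbf H_1)$--$(\mathbf H_3)$ and $\lambda>0$.
\begin{enumerate}
\item[(i)] The random dynamical system generated by \eqref{eq} has a pullback
attractor $\cA$ if
\begin{equation}\label{crit}
\lambda>C_A(1+\|A\|)e^{\lambda_A+2L}
\Big\{\big[2(K+1)C_g\Gamma(p)\big]^p+2(K+1)C_g\Gamma(p)\Big\}.
\end{equation}
\item[(ii)] If \eqref{crit} holds and $g(y)=Cy+g(0)$ is affine, then
$\cA(x)=\{a(x)\}$ almost surely. This point attracts every tempered set
exponentially fast, in both the pullback and the forward sense.
\item[(iii)] For every $B>0$ there is $\delta>0$, depending only on $B$, $p$,
$\|A\|$, $C_A$, $\lambda_A$, $C_f$ and $\Gamma(p)$, such that the conclusions of
{\rm(i)} and {\rm(ii)} hold whenever $\|g\|_\infty\le B$, $C_g'\le B$ and
$C_g\le\delta$.
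\end{enumerate}
\end{theorem}

Part (iii) covers the case $g\in C_b^2$ of \cite{DH}. The detailed statement of
that case, \cite[Theorem 3.11]{DH}, assumes in addition that $C_g'$ is small and
that $\var{x}$ has a finite moment of order $4p(p+1)/(p-1)$.

We make two normalizations. Since $A^{-1}=-\int_0^\infty e^{tA}dt$ has norm at
most $C_A/\lambda_A$, the map $-A^{-1}f$ is a contraction. Its fixed point $\mu$
satisfies $A\mu+f(\mu)=0$. Passing to $y-\mu$ replaces $f$ and $g$ by
$f(\cdot+\mu)-f(\mu)$ and $g(\cdot+\mu)$, which affects neither the hypotheses nor
the conclusions. So we assume $f(0)=0$. We also assume $C_g>0$, since for constant
$g$ any small positive number can serve as $C_g$.

\subsection{Solution estimates}

Throughout this subsection $x$ is a fixed continuous path of locally finite
$p$-variation, and $\lambda>0$. The norm
$\|\zeta\|_*:=\sup_{t\ge0}e^{\lambda_At}\|e^{tA}\zeta\|$ on $\R^d$ satisfies
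\begin{equation}\label{norm}
\|\zeta\|\le\|\zeta\|_*\le C_A\|\zeta\|,\qquad
\|e^{tA}\zeta\|_*\le e^{-\lambda_At}\|\zeta\|_*\quad(t\ge0).
\end{equation}
On an interval $I=[s,t]$ we consider continuous paths $z,b,w$, with $w$ of finite
$p$-variation, such that
\begin{equation}\label{model}
z_u=z_s+\int_s^u(Az_r+b_r)\,dr+w_u,\qquad \|b_u\|\le C_f\|z_u\|\qquad(u\in I).
\end{equation}
A solution $z=y$ of \eqref{eq} has this form, with $w=\int_s^\cdot h\,dx$ and
$h=g(y)$. So does a difference of solutions $z=y-\bar y$, with
$h=g(y)-g(\bar y)$. From \eqref{model} we read off
\begin{equation}\label{zvar}
\var{z}_{[s,u]}\le L\int_s^u\|z_r\|\,dr+\var{w}_I\qquad(u\in I).
\end{equation}

\begin{lemma}\label{step}
Let \eqref{model} hold on $I=[s,t]$, where $|I|\le1$.
\begin{enumerate}
\item[(i)] We have
$\displaystyle\|z_t\|_*+\lambda\int_I\|z_u\|\,du\le\|z_s\|_*+M\var{w}_I$.
\item[(ii)] If $2e^L\var{w}_I\le\eta\|z\|_{p,I}$ for some $\eta\in[0,1]$, then
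$\|z_t\|_*\le e^{-\lambda|I|+M\eta}\|z_s\|_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $w_s=0$, we have $\|w\|_{\infty,I}\le\var{w}_I$. The path $v=z-w$ is $C^1$,
and
\[
\dot v=Av+(Aw+b),\qquad \|Aw+b\|\le C_f\|v\|+L\var{w}_I .
\]
Thus $v_{u+\tau}=e^{\tau A}v_u+\tau(Aw_u+b_u)+o(\tau)$ as $\tau\downarrow0$. By
\eqref{norm}, the Lipschitz function $\|v_u\|_*$ satisfies
$\frac{d}{du}\|v_u\|_*\le-\lambda\|v_u\|_*+C_AL\var{w}_I$ almost everywhere.
Integrating this and adding $w$ back gives
\begin{equation}\label{key}
\|z_u\|_*\le e^{-\lambda(u-s)}\|z_s\|_*+C_A(1+L)\var{w}_I\qquad(u\in I).
\end{equation}
For (i), add \eqref{key} at $u=t$ to $\lambda$ times its integral over $I$, and
use $1+\lambda\le e^\lambda$.

For (ii), note that $\|z_r\|\le\|z\|_{p,[s,r]}$. So \eqref{zvar} and Gronwall's
lemma give $\|z\|_{p,I}\le e^L(\|z_s\|+\var{w}_I)$. The hypothesis then yields
$2\var{w}_I\le\eta\|z_s\|+\var{w}_I$, that is, $\var{w}_I\le\eta\|z_s\|$. Now
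\eqref{key} gives $\|z_t\|_*\le e^{-\lambda|I|}(1+M\eta)\|z_s\|_*$.
\end{proof}

To treat an arbitrary interval $[s,t]$, cut it from the left into \emph{blocks}
$J$ of length one, the last of which may be shorter. For a continuous
nondecreasing function $\psi:\R_+\to\R_+$, put
\[
\Lambda_\psi(s,t):=C_A\exp\Big\{-\lambda(t-s)
+\int_s^{t+1}\psi\big(\var{x}_{[u-1,u+1]}\big)\,du\Big\}.
\]

\begin{corollary}\label{chain}
Suppose that the blocks $J$ of $[s,t]$ are divided into finitely many pieces $I$,
and that Lemma {\rm\ref{step}(ii)} applies to $z$ on each piece with
$\eta=\eta_I$. If $M\sum_I\eta_I\le\sum_J\psi(\var{x}_J)$, then
$\|z_t\|\le\Lambda_\psi(s,t)\|z_s\|$.
\end{corollary}

\begin{proof}
Multiply the estimates over all pieces and use \eqref{norm}. A block with left
endpoint $r$ lies in $[u-1,u+1]$ for every $u\in[r,r+1]$. Hence
$\sum_J\psi(\var{x}_J)$ is at most the integral in $\Lambda_\psi(s,t)$.
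\end{proof}

\begin{proposition}\label{growth}
Put $k:=2(K+1)e^LC_g$, $\psi(\xi):=M[(k\xi)^p+k\xi]$ and $R:=\|g(0)\|/(KC_g)$.
Every solution of \eqref{eq} on $[s,t]$ satisfies
\begin{equation}\label{ybound}
\|y_t\|\le\Lambda_\psi(s,t)\|y_s\|+R\sup_{r\le t}\Lambda_\psi(r,t).
\end{equation}
If $g$ is affine, then any two solutions satisfy
$\|y_t-\bar y_t\|\le\Lambda_\psi(s,t)\|y_s-\bar y_s\|$.
\end{proposition}

\begin{proof}
Let $z$ and $h$ be as described after \eqref{model}, and suppose that
\begin{equation}\label{hom}
\|h\|_{\infty,I}+K\var{h}_I\le(K+1)C_g\|z\|_{p,I}\qquad
\text{for all }I\subset[s,t].
\end{equation}
Divide each block $J$ greedily for the control $k^p\var{x}_I^p$. By
\eqref{young}, Lemma \ref{step}(ii) applies on each piece with
$\eta_I=k\var{x}_I\le1$. By \eqref{greedy}, the pieces before the last contribute
at most $(k\var{x}_J)^p$ to $\sum_{I\subset J}\eta_I$, and the last contributes at
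most $k\var{x}_J$. So Corollary \ref{chain} gives
$\|z_t\|\le\Lambda_\psi(s,t)\|z_s\|$.

If $g$ is affine and $z=y-\bar y$, then $h=Cz$ and \eqref{hom} is clear. This
proves the second claim.

For general $g$, condition \eqref{hom} holds for $z=y$ and $h=g(y)$ provided that
$\|y\|\ge R$ throughout $[s,t]$. Indeed, on $I=[a,b]$ we then have
$\|g(0)\|\le KC_g\|y_a\|$, so that
\[
\|h\|_{\infty,I}\le KC_g\|y_a\|+C_g\|y\|_{p,I},\qquad
K\var{h}_I\le KC_g\var{y}_I .
\]
Now take any solution. If $\|y_t\|\le R$, then \eqref{ybound} holds because
$\Lambda_\psi(t,t)\ge1$. Otherwise let $r\in[s,t]$ be the smallest time such that
$\|y\|\ge R$ on $[r,t]$. Then $\|y_t\|\le\Lambda_\psi(r,t)\|y_r\|$, and either
$r=s$ or $\|y_r\|=R$.
\end{proof}

In the next statement and its proof, $D$ denotes constants that depend only on
$B$, $p$, $\|A\|$, $C_A$, $\lambda_A$ and $C_f$. The phrase ``$\eps$ small''
refers to a threshold in $(0,1)$ with the same dependence.

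\begin{proposition}\label{bounded}
Let $\|g\|_\infty\le B$, $C_g'\le B$ and $C_g\le\eps$, with $\eps$ small. If $y$
and $\bar y$ solve \eqref{eq} on $[s,t]$ and $\bar y_s=0$, then
\[
\|y_t-\bar y_t\|\le\Lambda_{\psi_\eps}(s,t)\|y_s\|,\qquad
\psi_\eps(\xi):=D\eps^{1-p/2}(1+\xi^p).
\]
\end{proposition}

\begin{proof}
Divide each block $J$ greedily for the control
\[
\omega(I):=\eps^{-p/2}\int_I\|\bar y_u\|\,du+\eps^{-p}\var{x}_I^p .
\]
Let $N<\infty$ be the total number of pieces, and put
$V:=\sum_J(1+\var{x}_J^p)$. By \eqref{greedy},
\begin{equation}\label{count}
N\le\eps^{-p/2}\int_s^t\|\bar y_u\|\,du+\eps^{-p}V .
\end{equation}

{\bf Step 1. Counting the pieces.} On a piece $I$, let $\bar w$ be the integral of
$g(\bar y)$ against $x$ from the left endpoint. Since $\omega(I)\le1$, estimates
\eqref{young} and \eqref{zvar} give
\[
\var{\bar w}_I\le\eps\big(B+K\eps\var{\bar y}_I\big),\qquad
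\var{\bar y}_I\le L\eps^{p/2}+\var{\bar w}_I .
\]
For $K\eps^2\le\frac12$ it follows that
\begin{equation}\label{small}
\var{\bar w}_I\le D\eps,\qquad \var{\bar y}_I\le D\eps^{p/2}.
\end{equation}
Sum Lemma \ref{step}(i) for $\bar y$ over all pieces. The norms telescope and
$\bar y_s=0$, so $\lambda\int_s^t\|\bar y_u\|\,du\le D\eps N$. Thus \eqref{count}
gives $N\le D\eps^{1-p/2}N+\eps^{-p}V$. Since $p<2$, we obtain
$N\le2\eps^{-p}V$ for small $\eps$.

{\bf Step 2. Comparing the solutions.} Let $z=y-\bar y$ and
$h=g(\bar y+z)-g(\bar y)$. For fixed $\zeta$, the map $g(\cdot+\zeta)-g(\cdot)$
has derivative bounded by $B\|\zeta\|$. Therefore
\[
\|h_u\|\le\eps\|z_u\|,\qquad
\|h_u-h_r\|\le\eps\|z_u-z_r\|+B\|z_r\|\,\|\bar y_u-\bar y_r\| .
\]
By \eqref{small}, on each piece we have
$\|h\|_{\infty,I}+K\var{h}_I\le D\eps^{p/2}\|z\|_{p,I}$, and also
$\var{x}_I\le\eps$. So by \eqref{young}, Lemma \ref{step}(ii) applies with
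$\eta_I=D\eps^{1+p/2}$, which is at most $1$ for small $\eps$. By Step 1,
\[
M\sum_I\eta_I\le D\eps^{1+p/2}N\le D\eps^{1-p/2}V,
\]
and Corollary \ref{chain} completes the proof.
\end{proof}

\section{Random attractors}

\subsection{Generation of random dynamical systems}\label{rds}

The setting is that of \cite[Section 3.1]{DH}. Let $\Omega$ be the space of paths
$x:\R\to\R^m$ with $x_0=0$ that, on each compact interval, are limits of smooth
paths in $p$-variation norm. It carries its Borel $\sigma$-algebra and the shift
$(\theta_tx)_u=x_{t+u}-x_t$. Assumption $(\mathbf H_3)$ means that the law of the
noise is a probability measure on $\Omega$, invariant and ergodic for the flow
$\theta$, with $\Gamma(p)<\infty$. As usual, $\Omega$ may be replaced by an
invariant subset of full measure.

Under $(\mathbf H_2)$, equation \eqref{eq} has a unique global solution of locally
finite $p$-variation for each initial value, and these solutions define a
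continuous random dynamical system $\varphi$ over $\theta$; see \cite{CDH,BRS}.
The solution with $y_s=\zeta$ is $y_t=\varphi(t-s,\theta_sx)\zeta$.

For a set $S\subset\R^d$ write $|S|:=\sup_{\zeta\in S}\|\zeta\|$. A random set $S$
is \emph{tempered} if almost surely $\log^+|S(\theta_tx)|=o(|t|)$ as
$t\to\pm\infty$. A \emph{pullback attractor} is a nonempty compact tempered random
set $\cA$ such that $\varphi(t,x)\cA(x)=\cA(\theta_tx)$ and, for every tempered
$S$,
\[
\lim_{t\to\infty}\ \sup_{\zeta\in S(\theta_{-t}x)}
\operatorname{dist}\big(\varphi(t,\theta_{-t}x)\zeta,\cA(x)\big)=0
\quad\text{a.s.}
\]
Forward attraction means that
$\operatorname{dist}(\varphi(t,x)\zeta,\cA(\theta_tx))\to0$ uniformly in
$\zeta\in S(x)$.

We use the following standard theorem \cite{FS,CK}. Suppose that a compact
tempered random set $\mathcal B$ is \emph{absorbing}: for every tempered $S$,
almost surely $\varphi(t,\theta_{-t}x)S(\theta_{-t}x)\subset\mathcal B(x)$ for all
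large $t$. Then $\varphi$ has a unique pullback attractor.

\subsection{Existence of pullback attractors}

\begin{lemma}\label{ergodic}
Suppose that $\bar\psi:=\E\psi(\var{x}_{[-1,1]})<\lambda$, and put
$\nu:=(\lambda-\bar\psi)/2$. For all $x$ in an invariant set of full measure and
every $\sigma\in(0,\nu)$, there is $c=c(x,\sigma)$ such that
\begin{equation}\label{decay}
\Lambda_\psi(s,t)\le c\,e^{-\nu(t-s)+\sigma|t|}\qquad\text{for all }s\le t .
\end{equation}
\end{lemma}

\begin{proof}
We have $\var{x}_{[u-1,u+1]}=\var{\theta_ux}_{[-1,1]}$. By Birkhoff's theorem for
the flow $\theta$, applied in both time directions, there is $c'=c'(x,\sigma)$
with
\[
\Big|\int_0^r\psi\big(\var{x}_{[u-1,u+1]}\big)\,du-\bar\psi r\Big|
\le\frac\sigma2|r|+c'\qquad(r\in\R).
\]
Take $r=s$ and $r=t+1$, and use $|s|\le|t|+(t-s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take $\psi$ and $R$ from Proposition \ref{growth}. Jensen's inequality gives
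$\bar\psi\le M[(k\Gamma(p))^p+k\Gamma(p)]$. Moreover $e^{pL}\le e^{2L}$ and
\[
M\le C_A(1+\|A\|)(1+C_f)e^{\lambda_A-C_f}\le C_A(1+\|A\|)e^{\lambda_A}.
\]
So $\bar\psi$ is at most the right-hand side of \eqref{crit}, and \eqref{decay}
holds. Define
\[
\rho(x):=1+R\sup_{r\le0}\Lambda_\psi(r,0).
\]
This is measurable, since the supremum can be restricted to rational $r$. For
every small $\sigma>0$,
\[
\rho(\theta_tx)=1+R\sup_{r\le t}\Lambda_\psi(r,t)\le1+Rc\,e^{\sigma|t|},
\]
so $\rho$ is finite and tempered. If $S$ is tempered, then \eqref{ybound} on
$[-t,0]$ gives
\[
|\varphi(t,\theta_{-t}x)S(\theta_{-t}x)|
\le c\,e^{-\nu t}|S(\theta_{-t}x)|+\rho(x)-1\le\rho(x)
\]
for all large $t$. The closed ball of radius $\rho(x)$ about the origin is
therefore absorbing.
\end{proof}

\subsection{Singleton attractors}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
In case (ii), keep $\psi$ as above. In case (iii), choose $\delta=\eps$ so small
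that Proposition \ref{bounded} applies, that
$\bar\psi_\eps=D\eps^{1-p/2}(1+\Gamma(p)^p)<\lambda$, and that \eqref{crit} holds
for $C_g\le\eps$. Then take $\psi=\psi_\eps$.

In both cases $\cA$ exists by (i), estimate \eqref{decay} holds, and any two
solutions $y,y'$ satisfy
\begin{equation}\label{two}
\|y_t-y'_t\|\le\Lambda_\psi(s,t)\big(\|y_s\|+\|y'_s\|\big)\qquad(s\le t).
\end{equation}
In case (ii) this follows from Proposition \ref{growth}. In case (iii), compare
both solutions with $\bar y$ in Proposition \ref{bounded}.

Since $\cA(x)=\varphi(t,\theta_{-t}x)\cA(\theta_{-t}x)$ and $\cA$ is tempered,
\[
\operatorname{diam}\cA(x)\le2c\,e^{-\nu t}|\cA(\theta_{-t}x)|\longrightarrow0
\qquad(t\to\infty).
\]
Hence $\cA(x)=\{a(x)\}$, and by invariance $t\mapsto a(\theta_tx)$ is a solution.
Taking this solution for $y'$ in \eqref{two}, on $[-t,0]$ and on $[0,t]$, gives
\begin{align*}
\|\varphi(t,\theta_{-t}x)\zeta-a(x)\|
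&\le c\,e^{-\nu t}\big(\|\zeta\|+\|a(\theta_{-t}x)\|\big),\\
\|\varphi(t,x)\zeta-a(\theta_tx)\|
&\le c\,e^{-(\nu-\sigma)t}\big(\|\zeta\|+\|a(x)\|\big)
\end{align*}
for all $\zeta\in\R^d$ and $t\ge0$. These inequalities give exponential pullback
and forward attraction of every tempered set.
\end{proof}

\begin{remark}
For bounded $g$, \cite[Theorem 3.11]{DH} also asserts that the attractor exists
with no restriction on the size of $C_g$. This follows from the same lemmas. Let
$\|g\|_\infty\le B$, allow $D$ to depend also on $C_g$, and put $R=\eps^{-p}$,
where $\eps$ is small and $KC_g\eps\le\frac12$. Suppose that $\|y\|\ge R$ on
$[s,t]$, and divide the blocks greedily for $\eps^{-p}\var{x}_I^p$. On each piece,
\eqref{young} and \eqref{zvar} give
\[
\var{w}_I\le\eps\big(B\eps^p\|y\|_{p,I}+KC_g\var{y}_I\big),\qquad
\var{y}_I\le L|I|\,\|y\|_{p,I}+\var{w}_I .
\]
So Lemma \ref{step}(ii) applies with $\eta_I=D\eps(\eps^p+|I|)\le1$. By
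\eqref{greedy}, Corollary \ref{chain} applies with $\psi(\xi)=D\eps(1+\xi^p)$,
and $\bar\psi<\lambda$ once $\eps$ is small enough. The last-visit argument in
Proposition \ref{growth} gives \eqref{ybound} with this $\psi$ and $R$, and the
ball of radius $\rho$ is absorbing as before.
\end{remark}

\end{document}
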